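\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
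\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\Dcoh}{\mathbb{D}_{\rm coh}}
\newcommand{\Msp}{M^{sp}_{t*}(X\subset Y)}
\newcommand{\Meq}{M^{eq}_{t,u*}(X\subset Y)}

\begin{document}

\title[Characteristic classes and small log canonical thresholds]{Hirzebruch-Milnor classes and the minimal exponent \\ of local complete intersections \\ with arbitrary log canonical threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks, Maxim and Olano showed that the spectral Hirzebruch-Milnor class of a codimension $r$ local complete intersection $X$ with projective singular locus computes the minimal exponent $\ta(X)$, provided that the log canonical threshold is known in advance to exceed $r-1$. We determine to what extent this hypothesis is needed. Without it, the inequality $\ta(X)\geq c$ is detected by the top coefficients of the class when $c>r-\frac12$, and by the bottom coefficients when $c\geq r-\frac23$. Neither constant can be improved. In particular, the homological criteria for higher Du Bois and higher rational singularities require no assumption on the log canonical threshold. We also show that the spectral class does not determine the minimal exponent in general, whereas an equivariant lift of it always does.
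\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hirzebruch-Milnor class of a singular hypersurface \cite{CMSS} and its spectral refinement \cite{MSS} assemble the Hodge theory of the Milnor fibers into a homology class on the singular locus. If this locus is projective, the spectral class determines the minimal exponent, and so it decides whether the singularities are higher Du Bois or higher rational \cite{MY,MSY}. Dirks, Maxim and Olano \cite{DMO} extended this theory to a local complete intersection (lci) $X$ of codimension $r$, under the assumption $\lct(X)>r-1$ on the log canonical threshold. This paper is concerned with what happens when that assumption is dropped.

The minimal exponent $\ta(X)$ of an lci was defined by Chen-Dirks-Musta\c{t}\u{a}-Olano \cite{CDMO}, and it satisfies $\lct(X)=\min\{\ta(X),r\}$. Thus the assumption, which is empty for hypersurfaces, is an a priori lower bound on the very invariant one wants to bound. It is also present in Dirks' comparison of $\ta(X)$ with the Hodge spectrum \cite[Theorem 1.1]{D}; see \cite{DOR} for more recent work on the integral part of the spectrum.

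Let $X$ be embedded in a smooth variety $Y$ of dimension $n$. The spectral Hirzebruch-Milnor class $\Msp$ of \cite{DMO} is built from the Verdier specialization of $\bQ^H_Y$ to the normal cone of $X$ (see Section \ref{spec}). It is a polynomial in fractional powers of $t$, and we write $\Msp|_{t^\alpha}\in H_*(\Sing(X))$ for its coefficients. Suppose that $\Sing(X)$ is projective and nonempty, and that $\lct(X)>r-1$. Then the main results of \cite{DMO} say that the highest and lowest exponents of this polynomial are $n+r-\ta(X)$ and $\ta(X)-r+1$.

Our first result has no hypothesis on the log canonical threshold (see Section \ref{nonvan}).

\begin{thm}\label{main}
Let $X$ be a codimension $r$ local complete intersection in a smooth $n$-dimensional variety $Y$, with $\Sing(X)$ projective, and let $c\in\bQ$.
\begin{itemize}
\item[(a)] If $c>r-\frac12$, then $\ta(X)\geq c$ if and only if
\begin{equation}\label{high}
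\Msp|_{t^\alpha}=0 \ \text{ for all } \alpha>n+r-c.
\end{equation}
\item[(b)] If $c\geq r-\frac23$, then $\ta(X)\geq c$ if and only if
\begin{equation}\label{low}
\Msp|_{t^\alpha}=0 \ \text{ for all } \alpha<c-r+1.
\end{equation}
\end{itemize}
\end{thm}

One would like to have these equivalences for all $c$, or at least some other way of reading $\ta(X)$ from the spectral class. The next result shows that both constants in Theorem \ref{main} are optimal, and that no such general recipe exists (see Section \ref{sharpness}).

\begin{thm}\label{sharp}
There are reduced complete intersections in affine space, singular only at the origin, with the following properties.
\begin{itemize}
\item[(a)] For every $r\geq3$, there is one of codimension $r$ with $\ta(X)=r-1$ which satisfies \eqref{high} for $c=r-\frac12$.
\item[(b)] For every $\epsilon>0$, there is one of some codimension $r$ with $\ta(X)<r-1$ which satisfies both \eqref{high} and \eqref{low} for $c=r-\frac23-\epsilon$.
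\item[(c)] The curves
\[ X_0=\{x^2-y^3=z^7-y^{21}=0\},\qquad X_1=\{z=x^{14}-y^{21}=0\} \]
in $\bC^3$ have the same spectral Hirzebruch-Milnor class, while $\ta(X_0)=\frac{41}{42}$ and $\ta(X_1)=\frac{47}{42}$. In particular, the class does not even determine whether $\lct(X)>r-1$.
\end{itemize}
\end{thm}

The missing information is recovered by keeping track of the scaling action on the normal cone. This gives a statement that is valid for all values of the minimal exponent (see Section \ref{equiv}).

\begin{thm}\label{eq}
Let $X\subset Y$ be a local complete intersection with $\Sing(X)$ projective. The class $\Meq$ of Definition \ref{defeq}, which is a polynomial in fractional powers of $t$ and $u$ with coefficients in $H_*(\Sing(X))$, satisfies
\[ \Meq|_{u=1}=\Msp \]
and
\[ \ta(X)=\inf\{d\in\bQ \mid u^d \text{ occurs in } \Meq\}. \]
\end{thm}

We now turn to applications. Denote by $[M_{y*}]_p$ the coefficient of $y^p$ in the Hirzebruch-Milnor class $M_{y*}(X\subset Y)$, and use the superscripts $\{1\}$ and $\{\neq1\}$ for its unipotent and non-unipotent parts. In \cite{DMO}, the implications below from the classes to the singularities were obtained only for $\lct(X)>r-1$.

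\begin{corollary}\label{higher}
Let $X\subset Y$ be a local complete intersection with $\Sing(X)$ projective, let $n=\dim Y$, and let $k\geq0$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ has $k$-Du Bois singularities;
\item[(ii)] $[M_{y*}]_p=0$ for all $p\leq k$;
\item[(iii)] $[M^{\{\neq1\}}_{y*}]_p=0$ for all $p\geq n-k$, and $[M^{\{1\}}_{y*}]_p=0$ for all $p\geq n+1-k$.
\end{itemize}
Likewise, the following are equivalent:
\begin{itemize}
\item[(i$'$)] $X$ has $k$-rational singularities;
\item[(ii$'$)] $[M_{y*}]_p=0$ for all $p\leq k$, and $[M^{\{1\}}_{y*}]_{k+1}=0$;
\item[(iii$'$)] $[M_{y*}]_p=0$ for all $p\geq n-k$.
\end{itemize}
\end{corollary}

For isolated singularities we get a statement about the Hodge spectrum of Dimca-Maisonobe-Saito \cite{DMS}.

\begin{corollary}\label{icis}
Let $\sigma_{\min}$ and $\sigma_{\max}$ be the smallest and largest exponents in the reduced spectrum of an isolated singular point of a codimension $r$ local complete intersection $X\subset Y$, with $X$ smooth elsewhere. If $\sigma_{\min}>\frac12$, or if $\sigma_{\max}\leq\dim X+\frac23$, then
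\[ \ta(X)=\sigma_{\min}+r-1=\dim Y-\sigma_{\max}. \]
\end{corollary}

Let us describe the proof of Theorem \ref{main}. The extreme coefficients of the spectral class come from coherent sheaves on the normal cone, by restriction to the zero section. If $\lct(X)>r-1$, these sheaves are pulled back from $X$, and the positivity argument of \cite{MSY,DMO} applies. Otherwise their supports need not be unions of fibers, and restriction to the zero section may kill their classes. We show that a suitable \emph{sum} of these sheaves is always supported on a union of fibers. To do so, we use their description by multiplier ideals, which is due to \cite{BMS,DMS}, and we produce small jumping numbers in a general normal direction (Proposition \ref{local}). The constant in part (b) comes from a gap theorem for arbitrary ideals (Proposition \ref{gap}): a jumping number outside $\frac12\bZ$ is followed by another one at distance at most $\frac13$.

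\medskip

{\bf Convention.} Varieties are complex algebraic. Throughout, $Y$ is smooth and irreducible of dimension $n$, and $X\subset Y$ is a reduced local complete intersection of pure codimension $r\geq1$, with ideal sheaf $\fa$. As in \cite{DMO}, filtered $\cD$-modules are right modules, the classes are the un-normalized ones, and $H_i$ stands for rational Borel-Moore homology in degree $2i$ or for the rational Chow group.

\section{Hirzebruch-Milnor classes of local complete intersections}

We first collect the known facts that we use. We then express the extreme coefficients of the spectral class through multiplier ideals.

\subsection{Multiplier ideals}
Write $\cJ(c)=\cJ(\fa^c)$ for the multiplier ideals of $\fa$, with $\cJ(c)=\cO_Y$ for $c\leq0$, and put $\cJ(c^-)=\cJ(c-\epsilon)$ for $0<\epsilon\ll1$. The \emph{jumping numbers} of $\fa$ are the $c$ with $\cJ(c^-)\neq\cJ(c)$; the smallest one is $\lct(X)$. Since $\fa$ is locally generated by $r$ elements, Skoda's theorem (see \cite[Section 9.6]{La} or \cite[Corollary 1.3]{CD}) gives
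\begin{equation}\label{skoda}
\cJ(c)=\fa\cdot\cJ(c-1)\quad\text{for all } c\geq r.
\end{equation}
We set
\[ \Sigma_X=\Sing(X),\qquad \Xi=\text{the zero locus of }\cJ(r-1). \]
Then $\Xi\subset\Sigma_X$, and $\Xi\neq\emptyset$ exactly when $\lct(X)\leq r-1$.

\subsection{Specialization and spectral classes}\label{spec}
The reference for this subsection is \cite[Sections 4.3--4.5]{DMO}. Let $\pi\colon C=C_XY\to X$ be the normal cone, which is a vector bundle of rank $r$. Let $s$ be its zero section and let $\Sigma=\pi^{-1}(\Sigma_X)$. The Verdier-Saito specialization $\Sp=\Sp_X(\bQ^H_Y[n])$ \cite[2.30]{Sa90} fits into an exact sequence of mixed Hodge modules on $C$,
\begin{equation}\label{ses}
0\to\bQ^H_C[n]\to\Sp\to\Phi\to0.
\end{equation}
Here $\Phi$ is the vanishing cycle module of the deformation to the normal cone. It is supported on $\Sigma$ and satisfies $s^*\Phi=0$. A subscript $\lambda\in\bQ$ denotes the summand on which the semisimple part of the monodromy acts by $\exp(-2\pi i\lambda)$.

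The spectral Hirzebruch-Milnor class is $\Msp=\sum_{\alpha\in\bQ}M_\alpha t^\alpha$, where
\begin{equation}\label{defM}
M_\alpha=(-1)^n\,s^*\td_*\big[\gr^F_{-\lfloor\alpha\rfloor}\DR(\Phi_{-\alpha})\big]\in H_*(\Sigma_X).
\end{equation}
In this formula $\td_*$ is the Todd class transformation, and $s^*\colon H_*(\Sigma)\to H_{*-r}(\Sigma_X)$ is the inverse of $\pi^*$. The non-spectral classes are given by
\begin{equation}\label{My}
[M_{y*}]_p=(-1)^p\sum_{p\leq\alpha<p+1}M_\alpha,
\end{equation}
where the term $\alpha=p$ is $[M^{\{1\}}_{y*}]_p$ and the remaining terms form $[M^{\{\neq1\}}_{y*}]_p$.

Local generators $f_1,\dots,f_r$ of $\fa$ embed $C$ in $Y\times\bC^r$, with fiber coordinates $z_1,\dots,z_r$. Let $\cB_f=\bigoplus_{\beta\in\bN^r}\omega_Y\partial^\beta\delta_f$ be the direct image of $\omega_Y$ under the graph embedding. The piece $F_{p-n}\cB_f$ is the sum of the terms with $|\beta|\leq p$, and $V$ denotes the Kashiwara-Malgrange filtration. The filtered $\cD$-module underlying $\Sp$ is $\bigoplus_{\chi\in\bQ}\gr_V^\chi(\cB_f,F)$. We call $\chi$ the \emph{monodromic degree} and indicate it by a superscript. The grading is the decomposition into generalized eigenspaces of the Euler vector field; $z_i$ has degree $1$ and $\partial_{z_i}$ has degree $-1$. The submodule $\bQ^H_C[n]$ is $\cK[z_1,\dots,z_r]$ for some $\cK\subset\gr_V^r\cB_f$, filtered by $(F_\bullet\cK)[z_1,\dots,z_r]$. Finally, $F_{-n-1}\Sp=0$, and by \cite[Theorem 1]{BMS}
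\begin{equation}\label{bms}
F_{-n}V^\chi\cB_f=\omega_Y\otimes\cJ(\chi^-),\qquad F_{-n}\Sp^\chi=\omega_Y\otimes\cJ(\chi^-)/\cJ(\chi),
\end{equation}
with $z_i$ acting as multiplication by $f_i$.

\begin{thm}[{\cite[Theorems 1.1 and 1.4]{DMO}}]\label{dmo}
Assume that $\lct(X)>r-1$ and that $\Sigma_X$ is projective and nonempty. Then the largest $\alpha$ with $M_\alpha\neq0$ is $n+r-\ta(X)$, and the smallest is $\ta(X)-r+1$.
\end{thm}

If $X$ is smooth, then $\ta(X)=\infty$ and all $M_\alpha$ vanish. If $\Sigma_X=\{x\}$, then by \cite[Section 4.5]{DMO}
\begin{equation}\label{iso}
\Msp=(1-t)^r\,\Sp'(X,x).
\end{equation}
Here the dual spectrum $\Sp'(X,x)$ is obtained from the reduced spectrum of \cite{DMS} by substituting $(-1)^{\dim X}t^{\dim X+1-\alpha}$ for $t^\alpha$. Its value at $t=1$ is $(-1)^{\dim X}$ times the Milnor number \cite[Remark 1.3(i)]{DMS}.

\subsection{Extreme coefficients via multiplier ideals}
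Let $\Psi=\bD(\Phi)(-n)$. As specialization commutes with duality, the dual of \eqref{ses} is
\begin{equation}\label{dualses}
0\to\Psi\to\Sp\to\bD(\bQ^H_C[n])(-n)\to0.
\end{equation}
We have $s^!\Psi=0$, and $\Psi_\lambda=\Sp_\lambda=\Phi_\lambda$ for $\lambda\notin\bZ$. If $\Dcoh$ denotes Grothendieck duality, then (\cite[Section 2.4]{Sa88}, \cite[Section 4.7]{DMO})
\begin{equation}\label{duality}
\gr^F_{-p}\DR(\Phi_{-\lambda})\cong\Dcoh\,\gr^F_{p-n}\DR(\Psi_\lambda).
\end{equation}
For $\lambda\in\bQ\cap[0,1]$ we define coherent sheaves on $C$, supported on $\Sigma$, by
\[ \cG_\lambda=F_{-n}\Psi_\lambda\quad(0\leq\lambda<1),\qquad \cG_\lambda=F_{-n}\Phi_\lambda\quad(0<\lambda\leq1). \]
The two definitions agree for $0<\lambda<1$, and only finitely many $\cG_\lambda$ are nonzero. Following \cite{DMS}, we also consider for $0\leq\lambda<1$ the graded module
\[ \cM_\lambda=\bigoplus_{j\geq0}\cJ((\lambda+j)^-)/\cJ(\lambda+j) \]
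over $\bigoplus_j\fa^j/\fa^{j+1}$, and regard it as a sheaf on $C$.

\begin{lemma}\label{sheaves}
With the above notation, the following hold.
\begin{itemize}
\item[(a)] $M_\alpha=0$ unless $0\leq\alpha<n+1$. Moreover,
\begin{align*}
M_{n+1-\lambda}&=(-1)^ns^*\td_*[\cG_\lambda] &&\text{for } 0<\lambda\leq1,\\
M_\lambda&=(-1)^ns^*\td_*[\Dcoh\cG_\lambda] &&\text{for } 0\leq\lambda<1.
\end{align*}
\item[(b)] Locally on $X$, we have $\cG_\lambda\cong\cM_\lambda$ for $0<\lambda<1$, and $\cG_0$ is isomorphic to the subsheaf of sections of $\cM_0$ supported on $\Sigma$.
\item[(c)] Let $0\leq\lambda<1$. If no jumping number of $\fa$ smaller than $r$ is congruent to $\lambda$ modulo $\bZ$, then $\cG_\lambda=0$.
\item[(d)] Over $X\setminus\Xi$, the support of each $\cG_\lambda$ is a union of fibers of $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $F_{-n-1}$ vanishes on $\Phi$ and on $\Psi$, their complexes $\gr^F_p\DR$ are zero for $p<-n$, and reduce to $F_{-n}$ for $p=-n$. Now apply \eqref{defM} and \eqref{duality}.

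(b) By \eqref{bms}, a trivialization of $\omega_Y$ identifies $F_{-n}\Sp_\lambda$ with $\cM_\lambda$. This settles the case $\lambda\neq0$. By strictness of \eqref{dualses}, $\cG_0$ is the kernel of
\[ \cM_0\to F_{-n}\big(\bD(\bQ^H_C[n])(-n)\big). \]
The target is the first piece of the Hodge filtration on the local cohomology module $\cH^r_C(\omega_{Y\times\bC^r})$. It is contained in the subsheaf annihilated by the ideal of $C$, which is the invertible $\cO_C$-module $\omega_C$ (see \cite{MP} or \cite[Theorem 1.4]{CDMO}). As $C$ is reduced, the target has no nonzero sections supported on $\Sigma$. Since $\cG_0$ is supported on $\Sigma$, the claim follows.

(c) By \cite[Theorems 1.1 and 1.2]{CD}, the Koszul complex of $z_1,\dots,z_r$,
\[ \Psi^{\chi-r}\to\cdots\to(\Psi^{\chi-1})^{\oplus r}\to\Psi^\chi, \]
is filtered acyclic for $\chi>r$, and for $\chi=r$ it computes $s^!\Psi=0$ in the filtered derived category. So $F_{-n}\Psi$ is generated over $\cO_C$ by its parts of monodromic degree $\chi<r$. By \eqref{bms}, such a part vanishes unless $\chi$ is a jumping number.

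(d) We work locally off $\Xi$. There $\cJ(r-1)=\cO_Y$, and $\cJ(r)=\fa$ by \eqref{skoda}. For $0<\lambda\leq1$ put $J=\cJ(r-1+\lambda)$ and $J'=\cJ((r-1+\lambda)^-)$, so that $\fa\subset J\subset J'$. By \eqref{skoda} and the freeness of $\fa^j/\fa^{j+1}$ over $\cO_X$,
\[ F_{-n}\Sp_\lambda\cong\bigoplus_{j\geq0}\fa^jJ'/\fa^jJ\cong\pi^*(J'/J). \]
This proves the assertion for $0<\lambda<1$. For $\lambda=1$ it shows that $\cM_0\cong\pi^*(\cJ(r^-)/\fa)\subset\cO_C$. Hence $\cG_0=0$ by (b), and $\cG_1\cong\cM_0/\pi^*F_{-n}\cK$ is a pullback as well.
\end{proof}

For a point $w\in X$, not necessarily closed, let $\zeta_w$ be the generic point of the fiber $\pi^{-1}(w)$. The next lemma is a variant of the positivity argument in \cite{MSY,DMO}.

\begin{lemma}\label{lead}
Let $Z\subset\Sigma_X$ be closed of dimension $e$, and let $\cG$ be a coherent sheaf on $C$ with support in $\pi^{-1}(Z)$. Then the components in $H_e(\Sigma_X)$ of $s^*\td_*[\cG]$ and of $(-1)^{e+r}s^*\td_*[\Dcoh\cG]$ are both equal to
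\[ \sum_w{\rm length}(\cG_{\zeta_w})\cdot[\overline{\{w\}}], \]
where $w$ runs over the generic points of the $e$-dimensional components of $Z$. In particular, if $\Sigma_X$ is projective and the support of $\cG$ equals $\pi^{-1}(Z)\neq\emptyset$, then both classes are nonzero.
\end{lemma}

\begin{proof}
For a coherent sheaf with support of dimension at most $e+r$, the component of $\td_*$ in dimension $e+r$ is the associated cycle of that dimension \cite[Theorem 18.3]{Fu}. By local duality, the stalk of $\Dcoh\cG$ at $\zeta_w$ is concentrated in degree $-(e+r)$ and has the same length as $\cG_{\zeta_w}$. Since $s^*[\pi^{-1}(W)]=[W]$ for every subvariety $W\subset\Sigma_X$, the formula follows. A nonzero effective cycle on a projective variety has positive degree, which gives the last claim.
\end{proof}

\section{Jumping numbers}

In this section we fix a point $w\in Y$, not necessarily closed, and work over the local ring $(\cO_{Y,w},\fm)$. For a divisorial valuation $v$ that is nonnegative on this ring, $A(v)$ denotes its log discrepancy over $Y$. For nonzero ideals $\fb\subset\fm$ and $\fg$, put
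\[ \lct^{\fg}(\fb)=\min\{c\mid \fg\not\subset\cJ(\fb^c)\}=\min_{v(\fb)>0}\frac{A(v)+v(\fg)}{v(\fb)}. \]
The last minimum is attained by a divisor on any given log resolution of $\fb$.

\subsection{A gap theorem}
The following holds for arbitrary ideals. For a bound on the gaps between jumping numbers in terms of the log canonical threshold, see \cite[Proposition 1.17]{ELSV}.

\begin{proposition}\label{gap}
Let $\fb\subset\fm$ be a nonzero ideal, let $0\neq g\in\cO_{Y,w}$, and put $\xi=\lct^g(\fb)$. If $2\xi\notin\bZ$, then
\[ \lct^{\fm g}(\fb)\leq\xi+\tfrac13. \]
\end{proposition}

\begin{proof}
We first reduce to the case of a closed point. Let $Z=\overline{\{w\}}$ and take a log resolution of the product of $\fb$, $(g)$ and the ideal of $Z$. After shrinking $Y$, we may assume that $Z$ is smooth, that it lies in the image of each divisor involved, and that there is a smooth map $Y\to\bA^{\dim Z}$ which is \'etale on $Z$. By generic smoothness, the resolution restricts over a general fiber $T$ to a log resolution with the same multiplicities and discrepancies. So both thresholds are unchanged if we replace $(Y,w)$ by $T$ and a point of $T\cap Z$.

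Let $v$ compute $\xi$. If $3v(\fm)\leq v(\fb)$, then $v$ itself gives the required inequality. Otherwise $v(\fb+\fm^3)=v(\fb)$, and therefore $\lct^g(\fb+\fm^3)=\xi$. Since $\lct^{\fm g}(\fb)\leq\lct^{\fm g}(\fb+\fm^3)$, we may assume from now on that $\fm^3\subset\fb$.

Choose \'etale coordinates $x_1,\dots,x_k,x'_1,\dots,x'_l$ at $w$ such that $x_i\in\fb$ and $\fb\subset(x)+\fm^2$. Then
\[ \fb=(x)+\fq+(x')^3, \]
where $\fq$ is generated by quadratic forms in $x'$. If $l=0$, then $\fb=\fm$ and $\xi\in\bZ$, which is excluded. If $l>0$ and $\fq=0$, then by Howald's theorem \cite{Ho} the number $\xi$ is computed by the monomial valuation with $v(x_i)=3$ and $v(x'_j)=1$. It has $v(\fb)=3v(\fm)$, so we are done.

In the remaining case, let $P\to\bP^{l-1}$ be a log resolution of the ideal sheaf defined by $\fq$, and let $L$ be the total space of the pullback of $\cO(-1)$ to $P$. Consider the proper birational map $\rho\colon\bA^k\times L\to\bA^k\times\bA^l$, pulled back to $Y$. Near any point over $w$, we can take a fiber coordinate $\tau$ on $L$ and local coordinates $y_j$ on $P$ such that
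\[ \fm\cdot\cO=(x_1,\dots,x_k,\tau),\qquad \fb\cdot\cO=(x_1,\dots,x_k,\tau^2y^a,\tau^3) \]
for some monomial $y^a=\prod y_j^{a_j}$. Write $(p,e,b)$ for the exponent of the monomial $x^p\tau^ey^b$. The Newton polyhedron of $\fb\cdot\cO$ is cut out in the positive orthant by the inequalities
\[ 2|p|+e\geq2,\qquad a_j(3|p|+e)+b_j\geq3a_j\quad\text{(for all $j$ with $a_j>0$)}. \]
Their left-hand sides define monomial valuations $v_0$ and $v_j$ with integer weights, and
\[ v_0(\fb)=2,\qquad v_j(\fb)=3a_j=3v_j(\fm). \]
By the birational transformation rule \cite[Theorem 9.2.33]{La}, we have $g\in\cJ(\fb^c)$ if and only if $g\cdot{\rm Jac}(\rho)\in\cJ((\fb\cdot\cO)^c)$ in every chart. By Howald's theorem, this means that $A(v)+v(g)>c\,v(\fb)$ for all the valuations $v_0$, $v_j$ of all charts. So one of them computes $\xi$. It is not of type $v_0$, because $2\xi\notin\bZ$. Hence it is some $v_j$, and
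\[ \lct^{\fm g}(\fb)\leq\xi+\frac{v_j(\fm)}{v_j(\fb)}=\xi+\frac13. \qedhere \]
\end{proof}

\begin{remark}
Take $g=1$ and $k=0$ in the last paragraph. Then $A(v_0)=l$ and $A(v_j)=la_j+A_j$, where $A_j$ is the log discrepancy of $\{y_j=0\}$ over $\bP^{l-1}$. So for a nonzero ideal $\fq$ generated by quadratic forms on $\bA^l$, we get
\begin{equation}\label{quadcub}
\lct(\fq+\fm^3)=\min\Big\{\frac l2,\ \frac{l+\gamma}3\Big\},\qquad\text{where }\gamma=\lct(\fq|_{\bA^l\setminus\{0\}}).
\end{equation}
\end{remark}

\subsection{Jumping numbers in a general normal direction}\label{general}
Assume now that $w\in X$. Let $B={\rm Proj}\bigoplus_m\fa^m$ be the blowup of ${\rm Spec}\,\cO_{Y,w}$ along $\fa$. Its closed fiber is $\bP^{r-1}$ over the residue field of $w$. Let $\eta$ be the generic point of this fiber, and set
\[ R=\cO_{B,\eta}=\{G/H\mid G,H\in\fa^m,\ H\notin\fm\fa^m,\ m\geq0\}. \]
The maximal ideal of $R$ is $\fm R$, and $\fa R=fR$ for \emph{every} $f\in\fa\setminus\fm\fa$. We fix such an $f$.

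Let $Y'\to{\rm Spec}\,\cO_{Y,w}$ be a log resolution of $\fa$ which is an isomorphism away from $X$. It factors through a map $\nu\colon Y'\to B$. Let $\cV$ be the finite set of valuations given by the components $E$ of the zero divisor of $\fa\cdot\cO_{Y'}$, and let $\cV_\eta\subset\cV$ be the nonempty subset of those with $\eta\in\nu(E)$. A valuation $v\in\cV_\eta$ is nonnegative on $R$, so $v(\fa)=v(f)$. For $g\in R$ define
\[ \ell(g)=\min_{v\in\cV_\eta}\frac{A(v)+v(g)}{v(\fa)}-(r-1), \]
and note that $\ell(fg)=\ell(g)+1$. Let $R^{\geq\lambda}$ and $R^{>\lambda}$ be the ideals of $R$ defined by $\ell\geq\lambda$ and $\ell>\lambda$.

Part (b) of the next lemma is in the spirit of the known descriptions of multiplier modules of Rees algebras; compare \cite{Hy,Aj}.

\begin{lemma}\label{Rlemma}
With the above notation, the following hold.
\begin{itemize}
\item[(a)] For $0\neq g\in R$ there are $m\geq0$ and $G\in\cO_{Y,w}$ such that $GR=f^mgR$ and
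\[ \frac{A(v)+v(G)}{v(\fa)}>r+m+\ell(g)\quad\text{for all } v\in\cV\setminus\cV_\eta. \]
In particular, $\lct^G(\fa)=r-1+m+\ell(g)$.
\item[(b)] $R^{>\lambda}=\cJ(r-1+\lambda)R$ for all $\lambda\geq0$.
\item[(c)] For $0\leq\lambda<1$, the stalk of $\cG_\lambda$ at $\zeta_w$ has the same length, possibly infinite, as $R^{\geq\lambda}/R^{>\lambda}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $g=G_0/H$ with $G_0,H\in\fa^{m_0}$ and $H\notin\fm\fa^{m_0}$. The images in $B$ of the divisors in $\cV\setminus\cV_\eta$ form a closed set which does not contain $\eta$. So for some $e\geq1$ there is $Q\in\fa^e\setminus\fm\fa^e$ which vanishes on this set as a section of $\cO_B(e)$. Then $QR=f^eR$, and $v(Q)\geq e\,v(\fa)+1$ for $v\in\cV\setminus\cV_\eta$. Put $G=G_0Q^j$ and $m=m_0+ej$. For $v\in\cV\setminus\cV_\eta$ we have $v(G)\geq m\,v(\fa)+j$, so any $j\gg0$ works.

(b) The inclusion $\supset$ follows from the definition of multiplier ideals. Conversely, let $g\neq0$ satisfy $\ell(g)>\lambda$, and take $G$ as in (a). Then $G$ lies in $\cJ(r-1+m+\lambda)$, which equals $\fa^m\cJ(r-1+\lambda)$ by \eqref{skoda}. Dividing by $f^m$ gives $g\in\cJ(r-1+\lambda)R$.

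(c) The graded module $\cM_\lambda$ defines a sheaf on the exceptional divisor $\bP(C)\subset B$. By \eqref{skoda} and (b), its stalk at $\eta$ is
\[ \cJ((r+\lambda)^-)R\big/\cJ(r+\lambda)R=R^{\geq1+\lambda}/R^{>1+\lambda}, \]
and $R^{>1+\lambda}=fR^{>\lambda}$. If $\lambda>0$, we also have $R^{\geq1+\lambda}=fR^{\geq\lambda}$, so the stalk is isomorphic to $R^{\geq\lambda}/R^{>\lambda}$. If $\lambda=0$, we have an exact sequence
\[ 0\to R^{\geq0}/R^{>0}\xrightarrow{\ f\ }R^{\geq1}/R^{>1}\to R/fR. \]
The first module is annihilated by $\cJ(r-1)$, so it is supported over $\Xi\subset\Sigma_X$. The last one is a local ring of the reduced scheme $\bP(C)$, so it has no nonzero elements supported over $\Sigma_X$. By Lemma \ref{sheaves}(b), in all cases the sheaf on $\bP(C)$ defined by $\cG_\lambda$ has stalk $R^{\geq\lambda}/R^{>\lambda}$ at $\eta$. Pulling back along the $\bC^*$-bundle $C\setminus s(X)\to\bP(C)$ to the generic point $\zeta_w$ of the fiber over $\eta$ does not change the length.
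\end{proof}

We denote the length in Lemma \ref{Rlemma}(c) by $m_\lambda(w)$. The following is the key local statement.

\begin{proposition}\label{local}
Let $w$ be the generic point of an irreducible component of $\Xi$. Then
\begin{itemize}
\item[(a)] $m_\lambda(w)\neq0$ for some $\lambda\in(0,\frac12]$;
\item[(b)] $m_\lambda(w)\neq0$ for some $\lambda\in[0,\frac13)$.
\end{itemize}
\end{proposition}

\begin{proof}
The ideal $\cJ(r-1)$ is $\fm$-primary. By Lemma \ref{Rlemma}(b), the module $R/R^{>0}$ is then nonzero and of finite length. Let $g\in R$ represent a nonzero element of its socle, so that $\ell(g)\leq0$ and $\fm g\subset R^{>0}$. Put
\begin{equation}\label{lambda}
\lambda=\min_{x\in\fm}\ell(xg)=\min_{v\in\cV_\eta}\frac{A(v)+v(g)+v(\fm)}{v(\fa)}-(r-1).
\end{equation}
Then $\lambda>0$ and $R^{\geq\lambda}\neq R^{>\lambda}$.

Since $\cO_{X,w}$ is not regular, the map $\fa/\fm\fa\to\fm/\fm^2$ is not injective. We may therefore choose $f$ in $\fm^2$. It follows that $v(\fa)=v(f)\geq2v(\fm)$ for all $v\in\cV_\eta$. Evaluating \eqref{lambda} on a valuation which computes $\ell(g)$, we get
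\begin{equation}\label{half}
0<\lambda\leq\ell(g)+\tfrac12\leq\tfrac12.
\end{equation}
This proves (a).

If $\ell(g)=0$, then $m_0(w)\neq0$ and (b) holds. Otherwise \eqref{half} gives $-\frac12<\ell(g)<0$. Take $m$ and $G$ as in Lemma \ref{Rlemma}(a). Then $\xi=\lct^G(\fa)=r-1+m+\ell(g)$ does not lie in $\frac12\bZ$. By Proposition \ref{gap}, there is $v\in\cV$ with
\[ \frac{A(v)+v(G)+v(\fm)}{v(\fa)}\leq\xi+\frac13. \]
By the choice of $G$, the left-hand side exceeds $\xi+1$ when $v\notin\cV_\eta$. Hence $v\in\cV_\eta$ and $v(G)=m\,v(\fa)+v(g)$. Now \eqref{lambda} yields $\lambda\leq\ell(g)+\frac13<\frac13$, which proves (b).
\end{proof}

\section{Spectral classes, minimal exponent, and higher singularities}

\subsection{Non-vanishing of spectral classes}\label{nonvan}
The following result covers the case left out by Theorem \ref{dmo}.

\begin{thm}\label{nv}
Assume that $\lct(X)\leq r-1$ and that $\Sigma_X$ is projective. Then $\sum_{\alpha\in I}M_\alpha\neq0$ for each of the intervals
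\[ I=[0,\tfrac13),\quad[0,1),\quad[n+\tfrac12,n+1),\quad(n,n+1),\quad[n,n+1). \]
In particular, $M_\alpha\neq0$ for some $\alpha<\frac13$ and for some $\alpha\geq n+\frac12$.
\end{thm}

\begin{proof}
Let $\Lambda$ be, respectively, $[0,\frac13)$, $[0,1)$, $(0,\frac12]$, $(0,1)$ or $(0,1]$, and put $\cG=\bigoplus_{\lambda\in\Lambda}\cG_\lambda$. By Lemma \ref{sheaves}(a), the sum in question is $(-1)^ns^*\td_*[\Dcoh\cG]$ in the first two cases, and $(-1)^ns^*\td_*[\cG]$ in the other three.

By Proposition \ref{local}, the support of $\cG$ contains the generic point of every irreducible component of $\pi^{-1}(\Xi)$. Being closed, it contains all of $\pi^{-1}(\Xi)$. Over $X\setminus\Xi$ it is a union of fibers, by Lemma \ref{sheaves}(d). So it equals $\pi^{-1}(Z)$ for a closed subset $Z\subset\Sigma_X$ containing $\Xi\neq\emptyset$. We conclude by Lemma \ref{lead}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
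We may assume that $X$ is singular. In both parts $c>r-1$. So if $\ta(X)\geq c$, then Theorem \ref{dmo} applies and gives \eqref{high} and \eqref{low}.

Conversely, if $c>r-\frac12$, then \eqref{high} implies $M_\alpha=0$ for all $\alpha\geq n+\frac12$. If $c\geq r-\frac23$, then \eqref{low} implies $M_\alpha=0$ for all $\alpha<\frac13$. In either case Theorem \ref{nv} forces $\lct(X)>r-1$, and then $\ta(X)\geq c$ by Theorem \ref{dmo}.
\end{proof}

\subsection{Higher singularities and Hodge spectrum}
Recall that $X$ is $k$-Du Bois exactly when $\ta(X)\geq r+k$, and $k$-rational exactly when $\ta(X)>r+k$ \cite{CDMO,CDM}.

\begin{proof}[Proof of Corollary \ref{higher}]
When $\lct(X)>r-1$, the stated equivalences are \cite[Theorems 1.6 and 1.7]{DMO}. When $\lct(X)\leq r-1$, all six conditions fail. Indeed, $\ta(X)<r$ rules out (i) and (i$'$). By Theorem \ref{nv} and \eqref{My}, the classes $[M_{y*}]_0$, $[M^{\{\neq1\}}_{y*}]_n$ and $[M_{y*}]_n$ are nonzero, which rules out the other four.
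\end{proof}

\begin{proof}[Proof of Corollary \ref{icis}]
By \eqref{iso}, the highest and lowest exponents of $\Msp$ are $n+1-\sigma_{\min}$ and $\dim X+1-\sigma_{\max}$. By Theorem \ref{nv}, each of the two hypotheses implies $\lct(X)>r-1$. The formulas then follow from Theorem \ref{dmo}.
\end{proof}

\subsection{Optimality of the constants}\label{sharpness}
We use the following construction. Let $\fm$ be the ideal of the origin in $\bC^n$, let $\fb\subset\fm^2$ be $\fm$-primary, and let $r<n$. Let $\fa$ be generated by $r$ general linear combinations $f_1,\dots,f_r$ of generators of $\fb$. By Bertini's theorem, $\fa$ defines a reduced complete intersection $X$ with $\Sigma_X=\{0\}$. Moreover,
\begin{equation}\label{generic}
\cJ(\fa^c)=\cJ(\fb^c)\quad\text{for all } c<r.
\end{equation}
Indeed, $\cJ((f_1\cdots f_r)^{c/r})\subset\cJ(\fa^c)\subset\cJ(\fb^c)$, and the two outer ideals agree for $c<r$ by \cite[Proposition 9.2.28]{La}.

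\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Take $n=2r-2>r$ and $\fb=\fm^2$. By \eqref{generic}, the jumping numbers of $\fa$ below $r$ are $r-1$ and $r-\frac12$. Hence $\ta(X)=r-1$, and $\cG_\lambda=0$ for $0<\lambda<\frac12$ by Lemma \ref{sheaves}(c). By Lemma \ref{sheaves}(a), $M_\alpha=0$ for all $\alpha>n+\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
We first construct ideals generated by quadrics and cubics whose log canonical thresholds have large denominators. For $k\geq1$, consider
\[ \fq_k=(x_1y_1-y_0^2,\ x_2y_2-y_1^2,\ \dots,\ x_ky_k-y_{k-1}^2,\ y_k^2)\subset\bC[x_1,\dots,x_k,y_0,\dots,y_k]. \]
We claim that its log canonical threshold $\gamma$ on $\bA^{2k+1}\setminus\{0\}$ is $k+2^{-k-1}$.

Near the point $x_1=\dots=x_k=1$, $y=0$, the first $k$ generators together with $y_0$ are part of a coordinate system. Modulo these generators, $y_k^2$ is a unit times $y_0^{2^{k+1}}$. So $\gamma\leq k+2^{-k-1}$. On the other hand, $y_{j-1}^2\in(y_j)+\fq_k$ for $1\leq j\leq k$, whence $y_0^{2^{k+1}}\in\fq_k$. For a lexicographic order in which the $x_j$ come first, the initial ideal of $\fq_k$ therefore contains
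\[ (x_1y_1,\dots,x_ky_k,y_0^{2^{k+1}}). \]
The latter ideal has threshold $k+2^{-k-1}$, since thresholds add for sums of ideals in disjoint sets of variables. By semicontinuity, passing to an initial ideal cannot increase the threshold. This proves the claim.

Let $\fb_k$ be the sum of $\fq_k$ and the cube of the ideal of the origin. By \eqref{quadcub},
\[ \lct(\fb_k)=k+\frac{2^{k+1}+1}{3\cdot2^{k+1}}<\frac{2k+1}2. \]
In lowest terms, this number has denominator $d\geq2^{k+1}\geq4$. Take $k$ so large that $1/d<\epsilon$, and choose $j\geq1$ with $j\cdot\lct(\fb_k)\equiv-1/d$ modulo $\bZ$. Let $\fb$ be the sum of $j$ copies of $\fb_k$ in disjoint sets of variables, so that $n=j(2k+1)$. Define the integer $r$ by
\[ \xi:=\lct(\fb)=j\cdot\lct(\fb_k)=r-1-\frac1d. \]
From $\xi>1$ we get $r\geq3$, and from $n>2\xi$ we get $n\geq2r-2>r$. Let $X$ be the complete intersection associated with $\fb$ and $r$. Then $\ta(X)=\xi<r-1$ by \eqref{generic}.

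The ideal $\fb$ contains the cube of each variable, so $v(\fb)\leq3v(\fm)$ for every valuation $v$ centered at the origin. Hence $A(v)+v(\fm)\geq(\xi+\frac13)v(\fb)$, and $\cJ(\fb^c)=\fm$ for $\xi\leq c<\xi+\frac13$. By \eqref{generic}, a jumping number of $\fa$ below $r$ either equals $\xi$ or lies in $[\xi+\frac13,r)$. In both cases its fractional part is at least $\frac13-\frac1d$. By Lemma \ref{sheaves}(c), $\cG_\lambda=0$ for $0\leq\lambda<\frac13-\frac1d$. By Lemma \ref{sheaves}(a), $M_\alpha=0$ for $\alpha<\frac13-\frac1d$ and for $\alpha>n+\frac23+\frac1d$. This gives \eqref{low} and \eqref{high} for $c=r-\frac23-\epsilon$.
\end{proof}

The curves in part (c) are modelled on Teissier's degeneration of a plane branch to a monomial space curve. The Verdier monodromy of such monomial curves is studied in \cite{MVV}.

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Both curves are reduced and singular only at the origin. We have $\lct(X_1)=1+\frac1{14}+\frac1{21}=\frac{47}{42}$. The monomial valuation with weights $(21,14,6)$ shows that $\lct(X_0)\leq\frac{41}{42}$. Equality holds because the ideal of $X_0$ contains $x^2-y^3+z^7-y^{21}$, which is analytically equivalent to $x^2+y^3+z^7$. Both thresholds are less than $r=2$, so they are the minimal exponents.

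By Lemma \ref{sheaves}(a) and \eqref{iso}, the exponents of $\Sp'(X_i,0)$ lie in $[0,2)$. Its coefficient at $t^\lambda$ is $M_\lambda$ for $0\leq\lambda<1$, and its coefficient at $t^{2-\lambda}$ is $M_{4-\lambda}$ for $0<\lambda<1$. By Lemma \ref{lead}, both are equal to $-m_\lambda(0)$. The only remaining coefficient, that of $t^1$, is then determined by the Milnor number. Both curves are weighted homogeneous with weights $(3,2,6)$ and degrees $(6,42)$, so they have the same Milnor number \cite{GH}, namely $13\cdot20=260$. It remains to compare the numbers $m_\lambda(0)$ for $0\leq\lambda<1$.

For a curve $\{f_1=f_2=0\}$ and $w=0$, the ring $R$ of Section \ref{general} is the local ring at the origin of the surface $S=\{f_1=\theta f_2\}$ over the function field $\bC(\theta)$, and we take $f=f_2$. In our two cases $S$ is normal. By adjunction, the log discrepancy of $v\in\cV_\eta$ over $S$ is $A_S(v)=A(v)-v(f)$. Thus
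\[ \ell(g)=\min_v\frac{A_S(v)+v(g)}{v(f)}, \]
where $v$ runs over the components of $\{f=0\}$ on a log resolution of $(S,f)$. One may equally use a model with quotient singularities on which the reduced preimage of $\{f=0\}$ has normal crossings in orbifold charts, since such a pair is log canonical. The strict transform of $\{f=0\}$ contributes values $\geq1$, so we may ignore it.

For $X_1$, the surface $S$ is the $(x,y)$-plane, and one blowup with weights $(3,2)$ suffices. We obtain
\begin{equation}\label{count}
m_\lambda(0)=\#\{(a,b)\in\bN^2\mid 3a+2b+5=42\lambda\}.
\end{equation}

For $X_0$, we have $S=\{x^2-y^3=\theta(z^7-y^{21})\}$. The blowup with weights $(21,14,6)$ extracts the quasi-smooth curve $\{x^2-y^3=\theta z^7\}$. Its valuation $v_1$ has $A_S(v_1)=-1$ and $v_1(f)=42$. The strict transform of $\{f=0\}$ meets this curve only at the point where $z=0$. Near that point use the orbifold chart $x=\tau^{21}x_1$, $y=\tau^{14}$, $z=\tau^6z_1$. There $x_1$ is a unit, $(\tau,z_1)$ are local coordinates on the surface, and
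\[ f=\tau^{42}(z_1^7-\tau^{252}),\qquad \frac{dy\wedge dz}{x}=\frac{14}{x_1}\,\tau^{-2}\,d\tau\wedge dz_1, \]
where the form on the left generates $\omega_S$. A second blowup, with weights $(1,36)$ in $(\tau,z_1)$, produces normal crossings. The corresponding monomial valuation $v_2$ has $A_S(v_2)=35$ and $v_2(f)=294$.

The monomials $x^iy^jz^k$ with $i\in\{0,1\}$ form a basis of the coordinate ring of $S$. Put $\sigma=3i+2j\in\{0,2,3,4,\dots\}$, and note that $\sigma$ determines $(i,j)$. The value of $v_1$ on a linear combination of these monomials is the minimum of its values on the terms, because they remain a basis modulo $x^2-y^3-\theta z^7$. The same is true for $v_2$, because $x^iy^jz^k=x_1^i\tau^{7\sigma+6k}z_1^k$. Consequently $m_\lambda(0)$ is the number of pairs $(\sigma,k)$ with
\[ \lambda=\min\Big\{\frac{7\sigma+6k-1}{42},\ \frac{7\sigma+42k+35}{294}\Big\}=\frac1{42}\min\{7\sigma+6k-1,\ \sigma+6k+5\}. \]
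The last minimum is $\sigma+6k+5$ if $\sigma\geq2$, and $6(k-1)+5$ if $\sigma=0$. The pair $(0,0)$ gives a negative value and does not contribute. After shifting $k$ by one when $\sigma=0$, we see that $m_\lambda(0)$ counts the pairs with $\sigma+6k+5=42\lambda$. The bijection $(a,b)=(i+2k,j)$ identifies this number with \eqref{count}.
\end{proof}

\subsection{Minimal exponent via equivariant classes}\label{equiv}
In this subsection $\Sigma_X$ is projective. The construction relies on the compatibility of the Hodge filtration with the monodromic decomposition, which holds for all monodromic mixed Hodge modules by \cite{TS,CD}.

In a local embedding $C\subset Y\times\bC^r$ as in Section \ref{spec}, the complex $\gr^F_{p-n}\DR(\Phi)$ is the sum of the terms
\begin{equation}\label{terms}
\gr^F_{p-a-b-n}\Phi^\chi\otimes{\textstyle\bigwedge^a}T_Y\otimes{\textstyle\bigwedge^b}\langle\partial_{z_1},\dots,\partial_{z_r}\rangle,
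\end{equation}
placed in cohomological degree $-a-b$. We give \eqref{terms} the \emph{level} $p+\chi-b$. The differential preserves the level, and multiplication by $z_i$ raises it by one. Changing the generators of $\fa$ changes the embedding by a fiberwise linear automorphism of $Y\times\bC^r$, defined over a neighborhood of $X$. Such an automorphism preserves the Euler vector field, hence the monodromic degree and the degree of a polyvector field under scaling. So it preserves the level. Therefore the cohomology sheaves of $\gr^F_{p-n}\DR(\Phi_\lambda)$ are globally $\bQ$-graded coherent modules over $\pi_*\cO_C=\bigoplus_j\fa^j/\fa^{j+1}$.

Let $\cH$ be such a graded module, supported on $\Sigma$, and let $N$ be the normal bundle of $X$. The sheaves ${\rm Tor}^{\cO_C}_j(\cH,\cO_X)$ are the homology sheaves of the Koszul complex $\cH\otimes\bigwedge^\bullet N^\vee$, in which $N^\vee=\fa/\fa^2$ has level one. They are graded coherent $\cO_X$-modules supported on $\Sigma_X$, so they have finitely many nonzero graded pieces. Put
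\[ T_u(\cH)=\sum_{j,d}(-1)^j\,\td(N)\cap\td_*\big[{\rm Tor}^{\cO_C}_j(\cH,\cO_X)_d\big]\cdot u^d. \]

\begin{definition}\label{defeq}
The \emph{equivariant spectral Hirzebruch-Milnor class} of $X\subset Y$ is
\[ \Meq=\sum_{\alpha\in\bQ}\sum_{i\in\bZ}(-1)^{n+i}\,T_u\big(\cH^i\gr^F_{-\lfloor\alpha\rfloor}\DR(\Phi_{-\alpha})\big)\cdot t^\alpha. \]
\end{definition}

\begin{proof}[Proof of Theorem \ref{eq}]
The Riemann-Roch theorem for the regular embedding $s\colon\Sigma_X\to\Sigma$ \cite[Theorem 18.3]{Fu} gives $T_u(\cH)|_{u=1}=s^*\td_*[\cH]$. By \eqref{defM}, this proves the first formula.

For the second we may assume that $X$ is singular. Put $\ta=\ta(X)$ and $q=\max\{\lceil\ta\rceil-r,0\}$. We claim that
\begin{equation}\label{three}
F_{q-n}\cB_f\subset V^{\ta-q}\cB_f,\qquad F_{q-1-n}\Phi=0,\qquad F_{q-n}\Phi^{\ta-q}\neq0,
\end{equation}
where the first two statements hold in every chart and the third in at least one. If $\ta<r$, then $q=0$ and $\ta=\lct(X)$. The claim then follows from \eqref{bms}, since $\Phi^\chi=\Sp^\chi$ for $\chi<r$. If $\ta\geq r$, the inclusion is part of the definition of the minimal exponent \cite{CDMO}, and the other two statements are \cite[Theorem 4.7 and Corollary 4.10]{DMO}.

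For $p\geq q$, the sheaf $F_{p-n}\cB_f$ is spanned by the derivatives of order at most $p-q$ of $F_{q-n}\cB_f$ in the fiber directions. So it lies in $V^{\ta-p}\cB_f$. Together with the second statement in \eqref{three}, this shows that, for all $p$,
\[ F_{p-n}\Phi^\chi=0\quad\text{whenever } p+\chi<\ta. \]
A nonzero term \eqref{terms} therefore has level $p+\chi-b\geq\ta+a\geq\ta$. Thus all cohomology sheaves in Definition \ref{defeq}, and all their Tor sheaves, are concentrated in levels $\geq\ta$. Hence no $u^d$ with $d<\ta$ occurs in $\Meq$.

Finally, let $\alpha$ be determined by $\lfloor\alpha\rfloor=n-q$ and $\alpha\equiv-\ta$ modulo $\bZ$. By \eqref{three}, the complex $\gr^F_{q-n}\DR(\Phi_{-\alpha})$ is the single sheaf $\cH=F_{q-n}\Phi_{\ta}$. Its part of level $\ta$ is a nonzero coherent $\cO_X$-module $\cF$ supported on $\Sigma_X$, given locally by $F_{q-n}\Phi^{\ta-q}$. As $\cH$ vanishes in lower levels, the Koszul complex of $\cH$ reduces to $\cF$ in level $\ta$. So the coefficient of $t^\alpha u^{\ta}$ in $\Meq$ is
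\[ (-1)^n\,\td(N)\cap\td_*[\cF]. \]
Up to sign, its component in dimension $\dim{\rm Supp}(\cF)$ is the class of a nonzero effective cycle. This class is nonzero because $\Sigma_X$ is projective.
\end{proof}

\end{document}
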